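# The capacity of depolarizing queue-channels with hidden waiting times

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mandayam, Jagannathan and Chatterjee found the classical capacity of the depolarizing queue-channel when the receiver knows the waiting times, and left the case of unknown waiting times open. In that case the channel is a correlated mixture of tensor products, and the known additivity theorems give no tight converse.

We prove an additivity theorem for depolarizing noise with hidden memory, under one explicit inequality on the classical noise process. It gives the exact capacity in three regimes: weak decoherence in any ergodic queue satisfying a moment condition, large dimension, and the qubit M/M/1 queue with $\lambda\le\mu-15\kappa$. For noise driven by a hidden Markov chain with at most three states we obtain the capacity with no further condition. In all these cases entangled codewords and collective measurements give no advantage.

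## 1. The problem and the results

Logarithms are natural and $\eta(x)=-x\log x$. For any matrix $A\ge0$, normalized or not, $S(A)=\operatorname{Tr}\eta(A)$. We write $H$ for Shannon entropy and $S_{\min}$ for minimum output entropy.

### 1.1 Model

Let $\xi=(\xi_1,\dots,\xi_n)\in\{0,1\}^n$ be random, with an arbitrary law. The channel $\Lambda$ acts on $n$ qudits of dimension $d\ge2$. It replaces qudit $k$ by $I/d$ if $\xi_k=1$ and leaves it alone otherwise. Neither party learns $\xi$.

Put $Z_k=\xi_kU_k$, where the $U_k$ are uniform on $\mathbb Z_d$ and independent of each other and of everything else. A basis input $|x\rangle$ is received as $|x+Z\rangle$. Every pure product input has output entropy $H(Z_1,\dots,Z_n)$. If $\Pr(\xi_k=1)=p$, then $Z_k$ has entropy
$$H_d(p)=\eta(1-p+p/d)+(d-1)\eta(p/d).$$

In the **depolarizing queue-channel** of [1], qudit $k$ spends time $W_k$ in a queue, and $(W_k)$ is stationary and ergodic. Given these times, the $\xi_k$ are independent with $\Pr(\xi_k=1)=p(W_k)$. The physical choice is $p(w)=1-e^{-\kappa w}$. Put $\bar p=\mathbb E\,p(W_0)$.

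We write $C$ for the classical capacity per qudit, allowing entangled codewords and collective decoding. With arrival rate $\lambda$, the capacity per unit time is $\lambda C$.

### 1.2 Previous results

For qubits, [1] proves
$$\log d-H_d(\bar p)\ \le\ C\ \le\ \log d-\mathbb E\,H_d(p(W_0)).\tag{1}$$
The upper bound is the capacity when the receiver is told the waiting times, and rests on King's additivity theorem [2]. The gap in (1) is left open in [1]. Later work on queue-channels [3] treats other noise models, again by conditioning on the waiting times.

Additivity is now known for all qubit channels and all phase-covariant qudit channels; see [4,5,6] and the references in [6]. These theorems concern tensor products. Applied to the queue after conditioning on the waiting times, they return the upper bound in (1).

For depolarizing channels switched by a two-state Markov chain, Wouters, Fannes, Akhalwaya and Petruccione computed the product-state capacity [7]. Mulherkar asked whether entangled inputs improve it, and gave partial and numerical evidence [8]. For other kinds of correlated Pauli noise, entangled inputs do help [9].

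The identity $S_{\min}(\Lambda)=H(Z_1,\dots,Z_n)$ for every law of $\xi$ would follow from the spin alignment conjecture [10], which to my knowledge is open. Its analogue for integer Rényi orders at least two is known [11], and its majorization form is false [12].

### 1.3 New results

Define
$$g(x)=\Big(1+\frac2x\Big)\log(1+x)-2,\qquad \Gamma(a,b)=\int_{b/2}^{b}g(a/\beta)\,d\beta,$$
$$h(a,b)=\eta(a)+\eta(b)-\eta(a+b),$$
with $g(0)=0$, and put
$$h_d(p)=h(1-p,\,p/d),\qquad \gamma(p)=\tfrac12\,\Gamma(1-p,\,p/d).$$
The function $\gamma$ is continuous on $[0,1]$ and positive on $(0,1)$. As $p\to0$, $\gamma(p)\sim\frac p{4d}\log\frac1p$.

**Theorem 1 (additivity with hidden memory).** For any law of $\xi$, let $\pi_k=\Pr(\xi_k=1\mid Z_1,\dots,Z_{k-1})$ and
$$\delta_k=I(\xi_k;\xi_{k+1},\dots,\xi_n\mid Z_1,\dots,Z_k)-\mathbb E\,\gamma(\pi_k).$$
Then
$$H(Z_1,\dots,Z_n)-\sum_k(\delta_k)_+\ \le\ S_{\min}(\Lambda)\ \le\ H(Z_1,\dots,Z_n).$$
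In particular, product inputs are exactly optimal if every $\delta_k\le0$.

Call $\xi$ a *three-state process* if there are hidden variables $w_0,\dots,w_n$, each taking at most three values, such that the joint law has the form $\nu(w_0)\prod_kM_k(\xi_k,w_k\mid w_{k-1})$.

**Theorem 2 (three hidden states).** For every three-state process, $S_{\min}(\Lambda)=H(Z_1,\dots,Z_n)$.

**Theorem 3 (capacity).** Let $(\xi_k)_{k\in\mathbb Z}$ be stationary and ergodic. Put
$$\pi=\Pr(\xi_0=1\mid Z_{<0}),\qquad \delta=I(\xi_0;\xi_{>0}\mid Z_{\le0})-\mathbb E\,\gamma(\pi).$$
If $\delta\le0$, or if $\xi$ is a three-state process, then
$$\boxed{\,C=\log d-\mathbb E\,H_d(\pi).\,}\tag{2}$$
This rate is achieved by encoding and measuring each qudit in a fixed basis. Without either assumption,
$$0\le C-\big(\log d-\mathbb E\,H_d(\pi)\big)\le\delta_+,\qquad C\le\log d-H(Z_0\mid\xi_{<0}).\tag{3}$$

For a queue, $\pi=\mathbb E[p(W_0)\mid Z_{<0}]$. So (2) is the formula of [1] with $p(W_0)$ replaced by its best prediction from the past errors.

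**Theorem 4 (queues).** The queue-channel without timing information has capacity (2) whenever
$$h_d(\bar p)-\mathbb E\,h_d(p(W_0))\le\gamma(\bar p).\tag{4}$$
This condition involves only the law of one waiting time, so the correlations between waiting times are unrestricted. For $p(w)=1-e^{-\kappa w}$ with $\kappa>0$, formula (2) holds in each of the following cases.

- **(a)** Any queue with $\mathbb E\,W_0\log^+W_0<\infty$ and any $d$, for all sufficiently small $\kappa$.
- **(b)** Any queue with $\mathbb E\,W_0<\infty$ and any $\kappa$, for all sufficiently large $d$.
- **(c)** Qubits in the first-come-first-served M/M/1 queue with service rate $\mu$, whenever $\lambda\le\mu-15\kappa$.
- **(d)** The same queue for all $\lambda\le\mu-\varepsilon\kappa$, where $\varepsilon>0$ is arbitrary and $\kappa/\mu\le\kappa_0(\varepsilon)$. At the remaining stable arrival rates, $C\le\varepsilon\log2$.

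For the values $\mu=1$, $\kappa=0.01$ discussed in [1], part (c) covers all loads up to $0.85$. The three-state case of Theorem 3 answers the question of [8] for depolarizing probabilities in $[0,1]$. I do not prove (2) for all parameters; Section 7 explains the obstacle.

**Method.** We disentangle one input at a time. A concavity argument reduces the input to product states and Bell pairs. Hidden correlations cost at most a conditional mutual information, while a new matrix inequality (Lemma 8) shows that a Bell pair produces a definite amount of extra output entropy. The cost is incurred only in terms that contain a Bell pair, so the comparison is exact even for very weakly entangled inputs.

## 2. Integral formulas

For $A,B\ge0$ on the same space, with traces $a,b$, and for $c,t>0$, define
$$h(A,B)=S(A)+S(B)-S(A+B),\qquad m_c(A,B)=a-\operatorname{Tr}(A-cB)_+,$$
$$T_t=(t+B)^{-1/2}A(t+B)^{-1/2}.$$
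Since $(a-cb)_+\le\operatorname{Tr}(A-cB)_+\le a$,
$$0\le m_c(A,B)\le\min(a,cb).\tag{5}$$

Log-determinant representations were used for additivity in [4,5]. Part (iii) below is a case of Frenkel's formula [13].

**Lemma 5.**

(i) As $r\to\infty$,
$$\int_0^r\log\det(I+T_t)\,dt=S(A+B)-S(B)+a(1+\log r)+o(1).$$

(ii) If $u$ is $C^1$ with $u(0)=0$ and $u'\ge0$, then
$$\int_0^\infty\operatorname{Tr}u(T_t)\,dt=\int_0^\infty u'(c)\operatorname{Tr}(A-cB)_+\frac{dc}c.$$

(iii) $\displaystyle h(A,B)=\int_0^\infty\frac{m_c(A,B)}{c(1+c)}\,dc$. In particular, $h(A,B)\le h(a,b)$.

*Proof.* (i) We have $\det(I+T_t)=\det(I+(A+B)/t)/\det(I+B/t)$. Apply
$$\int_0^r\log(1+x/t)\,dt=\eta(x)+x(1+\log r)+o(1)$$
to each eigenvalue of $A+B$ and of $B$.

(ii) By Sylvester's law of inertia, the number of eigenvalues of $T_t$ above $c$ equals the number of eigenvalues of $(A-cB)/c$ above $t$. Its integral over $t$ is $\operatorname{Tr}(A-cB)_+/c$. Multiply by $u'(c)$ and integrate over $c$.

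(iii) For $s>1$ take $u_s(x)=\log(1+x)-s^{-1}\log(1+sx)$. Then $u_s'\ge0$ and $\int_0^\infty u_s'(c)\,dc/c=\log s$. Part (i), applied to $A$ and to $sA$, gives
$$\int_0^\infty\operatorname{Tr}u_s(T_t)\,dt=-h(A,B)+h(A,B/s)+a\log s.$$
Comparing with (ii),
$$h(A,B)-h(A,B/s)=\int_0^\infty\Big(\frac1{1+c}-\frac1{1+sc}\Big)m_c(A,B)\frac{dc}c.$$
Let $s\to\infty$ and use monotone convergence. The last assertion follows from (5). ∎

We record some properties of $g$. Put
$$f(x)=\frac x{1+x},\qquad \varphi(x)=2\int_0^1f(sx)\,ds=2-\frac{2\log(1+x)}x.$$
Then $g(x)=\log(1+x)-\varphi(x)=x^2/6+O(x^3)$, and
$$0<g'(x)\le\frac1{1+x}\qquad(x>0).\tag{6}$$
The upper bound holds because $\varphi$ is increasing. The lower bound is equivalent to the trapezoid estimate $\log(1+x)<\frac{x(x+2)}{2(1+x)}$.

Since $\min(a,cb)-\min(a,cb/2)=\int_{b/2}^b c\,\mathbf 1[c\beta<a]\,d\beta$,
$$\Gamma(a,b)=\int_0^\infty g'(c)\big[\min(a,cb)-\min(a,cb/2)\big]\frac{dc}c.\tag{7}$$
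By (6), (7) and Lemma 5(iii), $h-\Gamma/2$ is a nonnegative mixture of the concave functions $\min(a,cb)$ and $\min(a,cb/2)$. Hence **$h_d-\gamma$ is concave**.

Finally, $\beta\mapsto g(1/\beta)$ has second derivative $\beta^{-2}(1+\beta)^{-2}>0$. Jensen's inequality gives
$$\gamma(p)\ge\frac p{4d}\,g\Big(\frac{4d(1-p)}{3p}\Big).\tag{8}$$

## 3. Matrix inequalities

Throughout, $R$ is a finite-dimensional space, and a matrix acting on one tensor factor is extended by the identity.

**Lemma 6 (filtering).** Let $A\ge0$ act on $\mathbb C^d\otimes R$ and $B\ge0$ on $R$. Let $q_j$ be probabilities and $F_j$ matrices on $\mathbb C^d$. Suppose $\Pi=\sum_jq_jF_j^*F_j$ is a projection with $\Pi A=A$. Then
$$S(A+I\otimes B)\ge\sum_jq_j\,S(F_jAF_j^*+I\otimes B).$$

*Proof.* Put $Y=(t+I\otimes B)^{-1/2}A^{1/2}$. Since $F_j$ and $\Pi$ commute with $I\otimes B$, we have $Y^*Y=\sum_jq_jY^*F_j^*F_jY$. Concavity of $\log\det$ and the identity $\det(I+Y^*Y)=\det(I+YY^*)$ give
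$$\log\det(I+YY^*)\ge\sum_jq_j\log\det(I+F_jYY^*F_j^*).$$
Integrate over $t$ using Lemma 5(i). The divergent terms cancel because $\sum_jq_j\operatorname{Tr}F_jAF_j^*=\operatorname{Tr}A$. ∎

As a special case, let $(e_x)$ be an orthonormal basis of $\mathbb C^d$ and put $A_{xx}=\langle e_x|A|e_x\rangle$. Let $q$ be a probability vector such that $A_{xx}=0$ whenever $q_x=0$. The filters $q_x^{-1/2}|e_x\rangle\langle e_x|$ give
$$S(A+I\otimes B)\ge(d-1)S(B)+\sum_{x:\,q_x>0}q_x\,S(A_{xx}/q_x+B).\tag{9}$$

Now let the first factor be $\mathbb C^2$. Let $v$ run over the six unit eigenvectors of the Pauli matrices $\sigma_1,\sigma_2,\sigma_3$, and let $\operatorname{avg}$ denote their uniform average. For $T\ge0$ on $\mathbb C^2\otimes R$, define operators on $R$ by
$$T_v=2\langle v|T|v\rangle,\qquad T_R=\operatorname{Tr}_{\mathbb C^2}T=\operatorname{avg}T_v.$$

**Lemma 7.** For every $T\ge0$ on $\mathbb C^2\otimes R$,
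$$\log\det(I+T)-\operatorname{avg}\log\det(I+T_v)\ \ge\ \tfrac12\operatorname{Tr}g(2T_R)-\operatorname{avg}\operatorname{Tr}g(T_v).$$

*Proof.* Define
$$\begin{aligned}
L(T)&=\log\det(I+T)-\tfrac12\log\det(I+2T_R),\\
G(T)&=\operatorname{Tr}f(T)-\tfrac12\operatorname{Tr}f(2T_R),\\
D(T)&=\operatorname{avg}\operatorname{Tr}f(T_v)-\tfrac12\operatorname{Tr}f(2T_R).
\end{aligned}$$
We first prove
$$2D(T)\le L(T)+G(T).\tag{10}$$

*Step 1: Gram matrices.* Write $T=XX^*$, where $X$ has block rows $X_0,X_1$. Put $K_j=X^*\sigma_jX$ for $j=0,\dots,3$, with $\sigma_0=I$. The following pairs have the same nonzero eigenvalues:

- $T$ and $K_0$;
- $T_v$ and $K_0\pm K_j$, when $\sigma_jv=\pm v$;
- $2T_R=2(X_0X_0^*+X_1X_1^*)$ and the block matrix $2[X_i^*X_{i'}]_{i,i'}=\sum_{j=0}^3\sigma_j^{\mathsf T}\otimes K_j$.

Set
$$Q=(I+K_0)^{-1},\quad \hat Q=I_2\otimes Q,\quad N_j=Q^{1/2}K_jQ^{1/2},\quad N=\sum_{j=1}^3\sigma_j^{\mathsf T}\otimes N_j.$$
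Then $I+N=\hat Q^{1/2}\big(I+2[X_i^*X_{i'}]\big)\hat Q^{1/2}$. Hence
$$0<\hat Q\le I,\qquad \hat Q\le I+N.\tag{11}$$
Similarly $I\pm N_j>0$. The Pauli trace relations give
$$\operatorname{Tr}N=\operatorname{Tr}\hat QN=0,\qquad \operatorname{Tr}\hat QN^2=2\sum_{j=1}^3\operatorname{Tr}QN_j^2.$$

*Step 2: the three quantities.* Using $f(x)=1-(1+x)^{-1}$, we find
$$\begin{aligned}
L&=-\tfrac12\log\det(I+N)=\tfrac12\operatorname{Tr}\big[N-\log(I+N)\big],\\
G&=\tfrac12\operatorname{Tr}\hat Q\big[(I+N)^{-1}-I\big]=\tfrac12\operatorname{Tr}\hat QN^2(I+N)^{-1},\\
G-D&=\tfrac13\sum_{j=1}^3\operatorname{Tr}Q\big[(I-N_j^2)^{-1}-I\big]\ \ge\ \tfrac16\operatorname{Tr}\hat QN^2.
\end{aligned}$$
Since (10) reads $G-2(G-D)\le L$, it suffices to show
$$\operatorname{Tr}\hat QN^2\big[(I+N)^{-1}-\tfrac23\big]\le\operatorname{Tr}\big[N-\log(I+N)\big].$$

*Step 3: a scalar inequality.* Evaluate both traces in an eigenbasis of $N$. If the eigenvalue is $x>-1$, then by (11) the corresponding diagonal entry $q$ of $\hat Q$ satisfies $0<q\le\min(1,1+x)$. We need
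$$q\,x^2\Big(\frac1{1+x}-\frac23\Big)\le x-\log(1+x).$$
For $x\ge0$, the left side is at most $\frac{x^2}{3(1+x)}$ and the right side is at least $\frac{x^2}{2(1+x)}$.

For $x=-y$ with $0<y<1$, the left side is at most $y^2(\frac13+\frac{2y}3)$ and the right side is at least $y^2(\frac12+\frac y3+\frac{y^2}4)$. The difference of the brackets is $\frac16-\frac y3+\frac{y^2}4$. This is positive because its discriminant is negative. So (10) holds.

*Step 4: scaling.* We have $G(sT)=s\frac d{ds}L(sT)$. Thus (10), applied to $sT$, says that $2D(sT)\le\frac d{ds}[sL(sT)]$. Integrating over $0\le s\le1$ gives
$$L(T)\ge\operatorname{avg}\operatorname{Tr}\varphi(T_v)-\tfrac12\operatorname{Tr}\varphi(2T_R).$$
Substituting $\varphi(x)=\log(1+x)-g(x)$ finishes the proof. ∎

**Lemma 8.** Let $A\ge0$ on $\mathbb C^2\otimes R$ and $B\ge0$ on $R$ have traces $a$ and $b$. Then
$$S(A+I_2\otimes B)\ \ge\ \operatorname{avg}S(A_v)+2S(B)-h(a,b)+\Gamma(a,b).$$

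*Proof.* Apply Lemma 7 to $T=(t+I_2\otimes B)^{-1/2}A(t+I_2\otimes B)^{-1/2}$ and integrate over $t>0$. Put $\bar m_c=\operatorname{avg}m_c(A_v,B)$.

Since $\operatorname{avg}\operatorname{Tr}A_v=a$, Lemma 5(i) and (iii) show that the left side integrates to
$$S(A+I_2\otimes B)-2S(B)-\operatorname{avg}S(A_v)+\int_0^\infty\frac{\bar m_c}{c(1+c)}\,dc.$$
By Lemma 5(ii), the right side integrates to
$$\int_0^\infty g'(c)\big[\bar m_c-m_c(A_R,B/2)\big]\frac{dc}c.$$
Each term here is finite because $g'(c)/c$ is integrable. Therefore
$$S(A+I_2\otimes B)-2S(B)-\operatorname{avg}S(A_v)\ge-\int_0^\infty\Big[\Big(\frac1{1+c}-g'(c)\Big)\bar m_c+g'(c)\,m_c(A_R,B/2)\Big]\frac{dc}c.$$
Both coefficients are nonnegative by (6). By (5), $\bar m_c\le\min(a,cb)$ and $m_c(A_R,B/2)\le\min(a,cb/2)$. Insert these bounds, then use (7) and the scalar case of Lemma 5(iii). ∎

## 4. Proof of Theorem 1

The main step allows an arbitrary partner channel, correlated with the depolarizing event.

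Let $y$ and $\zeta$ range over finite sets, and let $\mathcal E_\zeta$ be channels with common input and output spaces. Let $a_{y\zeta},b_{y\zeta}\ge0$ satisfy $\sum(a_{y\zeta}+d\,b_{y\zeta})=1$. Define
$$\Phi_0(\rho)=\sum_{y,\zeta}a_{y\zeta}|y\rangle\langle y|\otimes\mathcal E_\zeta(\rho),\qquad
\Phi_1(\rho)=\sum_{y,\zeta}b_{y\zeta}|y\rangle\langle y|\otimes\mathcal E_\zeta(\rho).$$
For a joint state $\omega$ of one qudit and the partner's input, let
$$\mathcal N(\omega)=(\mathrm{id}\otimes\Phi_0)(\omega)+I_d\otimes\Phi_1(\operatorname{Tr}_1\omega).$$
Put $a_y=\sum_\zeta a_{y\zeta}$, $b_y=\sum_\zeta b_{y\zeta}$ and
$$\overline h=\sum_yh(a_y,b_y),\qquad \underline h=\sum_{y,\zeta}h(a_{y\zeta},b_{y\zeta}),\qquad \Gamma_*=\sum_y\Gamma(a_y,b_y).$$

**Proposition 9.** With $m=\min_\rho S\big(\mathcal N(|0\rangle\langle0|\otimes\rho)\big)$,
$$S_{\min}(\mathcal N)\ge m-\big(\overline h-\underline h-\Gamma_*/2\big)_+.$$

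*Proof.* We identify unit vectors with their projectors. It is useful to let the two branches receive different inputs, so define
$$\Psi(\omega,\rho)=S\big((\mathrm{id}\otimes\Phi_0)(\omega)+I_d\otimes\Phi_1(\rho)\big).$$

*Step 1: a consequence of the definition of $m$.* For any state $\rho$, subadditivity of $X\mapsto\operatorname{Tr}X_+$ gives
$$\operatorname{Tr}(\Phi_0\rho-c\,\Phi_1\rho)_+\le\sum_{y,\zeta}(a_{y\zeta}-c\,b_{y\zeta})_+.$$
So $h(\Phi_0\rho,\Phi_1\rho)\ge\underline h$ by Lemma 5(iii). Also $m\le S(\Phi_0\rho+\Phi_1\rho)+(d-1)S(\Phi_1\rho)$. Together these give
$$S(\Phi_0\rho)+d\,S(\Phi_1\rho)\ge m+\underline h\qquad\text{for every state }\rho.\tag{12}$$

*Step 2: reduction to maximally entangled states.* By concavity of $S$ it suffices to treat a pure input. Write its Schmidt decomposition as
$$\psi=\sum_{i=1}^r\sqrt{s_i}\,e_i\otimes e_i',\qquad s_1\ge\dots\ge s_r>s_{r+1}=0.$$
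As in entanglement concentration [14], put
$$q_k=k(s_k-s_{k+1}),\qquad F_k=\sum_{i\le k}\frac{|e_i\rangle\langle e_i|}{\sqrt{ks_i}},\qquad \Omega_k=F_k\psi=\frac1{\sqrt k}\sum_{i\le k}e_i\otimes e_i',$$
and let $\tau_k=\operatorname{Tr}_1\Omega_k$.

The $q_k$ sum to one, $\sum_kq_kF_k^*F_k$ is the projection onto $\operatorname{span}(e_1,\dots,e_r)$, and $\operatorname{Tr}_1\psi=\sum_lq_l\tau_l$. Apply Lemma 6 in the first argument of $\Psi$ and concavity of $S$ in the second:
$$S(\mathcal N(\psi))=\Psi(\psi,\operatorname{Tr}_1\psi)\ge\sum_{k,l}q_kq_l\,\Psi(\Omega_k,\tau_l).\tag{13}$$
The term $\Psi(\Omega_1,\tau_1)$ equals the output entropy of $|0\rangle\otimes e_1'$, so it is at least $m$.

*Step 3: a bound for each term.* We construct a random pure state $\phi_k$ with mean $\tau_k$ such that, for every state $\rho$,
$$\Psi(\Omega_k,\rho)\ge\mathbb E\,S(\Phi_0\phi_k)+d\,S(\Phi_1\rho)-\overline h+\Gamma_*\mathbf 1[k\ge2].\tag{14}$$
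The operators $\Phi_0\rho$ and $\Phi_1\rho$ are block diagonal in $y$. For every state $\rho$, their blocks have traces $a_y$ and $b_y$.

For $k=1$ take $\phi_1=e_1'$. Then
$$\Psi(\Omega_1,\rho)=S(\Phi_0\phi_1)+d\,S(\Phi_1\rho)-h(\Phi_0\phi_1,\Phi_1\rho).$$
Lemma 5(iii), applied in each block, gives $h(\Phi_0\phi_1,\Phi_1\rho)\le\overline h$.

For $k\ge2$, choose a pair $\{i,j\}\subset\{1,\dots,k\}$ uniformly at random. Lemma 6 with the filters $\sqrt{k/2}\,(|e_i\rangle\langle e_i|+|e_j\rangle\langle e_j|)$ gives
$$\Psi(\Omega_k,\rho)\ge\mathbb E\,\Psi(\Omega_{ij},\rho),\qquad \Omega_{ij}=(e_i\otimes e_i'+e_j\otimes e_j')/\sqrt2.$$
Regard $A=(\mathrm{id}\otimes\Phi_0)(\Omega_{ij})$ as an operator whose first factor is $\operatorname{span}(e_i,e_j)$, and put $B=\Phi_1\rho$. Then
$$\Psi(\Omega_{ij},\rho)=S(A+I_2\otimes B)+(d-2)S(B).$$
Moreover $A_v=\Phi_0(\phi_{ijv})$, where $\phi_{ijv}=\sqrt2\,(\langle v|\otimes I)\Omega_{ij}$ is a unit vector. Let $\phi_k=\phi_{ijv}$ with the pair and $v$ uniform. Its mean is $\tau_k$. Lemma 8, applied in each block $y$, gives (14).

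*Step 4: symmetrization.* By concavity, $S(\Phi_1\tau_l)\ge\mathbb E\,S(\Phi_1\phi_l)$. Let $(k,l)\ne(1,1)$. Add (14) for $(\Omega_k,\tau_l)$ and for $(\Omega_l,\tau_k)$, and then use (12):
$$\begin{aligned}
\Psi(\Omega_k,\tau_l)+\Psi(\Omega_l,\tau_k)
&\ge\mathbb E\big[S(\Phi_0\phi_k)+d\,S(\Phi_1\phi_k)\big]+\mathbb E\big[S(\Phi_0\phi_l)+d\,S(\Phi_1\phi_l)\big]-2\overline h+\Gamma_*\\
&\ge2m-2\big(\overline h-\underline h-\Gamma_*/2\big).
\end{aligned}$$
The weights $q_kq_l$ in (13) are symmetric and sum to one, so the proposition follows. ∎

**Proof of Theorem 1.** Let $m_k$ be the minimum output entropy of $\Lambda$ over inputs whose first $k$ qudits are in the state $|0\rangle$. Then $m_0=S_{\min}(\Lambda)$ and $m_n=H(Z_1,\dots,Z_n)$.

When the first $k-1$ inputs are $|0\rangle$, their output is the classical register $Z_{<k}$. The channel on the remaining inputs is then $\mathcal N$ with
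$$a_{y\zeta}=\Pr(Z_{<k}=y,\ \xi_k=0,\ \xi_{>k}=\zeta),\qquad b_{y\zeta}=\tfrac1d\Pr(Z_{<k}=y,\ \xi_k=1,\ \xi_{>k}=\zeta),$$
where $\mathcal E_\zeta$ depolarizes the later qudits according to the pattern $\zeta$.

These numbers are the probabilities of the same events together with $Z_k=0$. When $Z_k\ne0$, the value $\xi_k=1$ is forced. Hence
$$\overline h=H(\xi_k\mid Z_{\le k})=\mathbb E\,h_d(\pi_k),\qquad \underline h=H(\xi_k\mid Z_{\le k},\xi_{>k}),\qquad \Gamma_*/2=\mathbb E\,\gamma(\pi_k).\tag{15}$$
Proposition 9 gives $m_{k-1}\ge m_k-(\delta_k)_+$. Sum over $k$. ∎

## 5. Three hidden states, and an unconditional bound

**Proof of Theorem 2.** Let $\Lambda_w$ be the channel, and $P_w$ the law of $(Z_1,\dots,Z_n)$, conditioned on $w_0=w$. Regard $P_w$ as a diagonal matrix. We prove by induction on $n$ that, for all weights $\nu_w\ge0$ and all states $\rho_w$,
$$S\Big(\sum_w\nu_w\Lambda_w(\rho_w)\Big)\ge S\Big(\sum_w\nu_wP_w\Big).\tag{16}$$
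The theorem is the case of equal $\rho_w$. For $n=0$ both sides are $\eta(\sum_w\nu_w)$.

Let $\Lambda'_u$ and $P'_u$ refer to sites $2,\dots,n$ conditioned on $w_1=u$. The operator on the left of (16) is $A+I\otimes B$, where
$$A=\sum_{w,u}\nu_wM_1(0,u|w)\,(\mathrm{id}\otimes\Lambda'_u)(\rho_w),\qquad B=\frac1d\sum_{w,u}\nu_wM_1(1,u|w)\,\Lambda'_u(\operatorname{Tr}_1\rho_w).$$

Let $\alpha_1,\alpha_2,\alpha_3$ be the marginals of the $\rho_w$ on site 1, with repetitions if there are fewer than three states. Every traceless complex matrix has zero diagonal in some orthonormal basis [15]. Apply this to $(\alpha_1-\alpha_2)+i(\alpha_1-\alpha_3)$. In the resulting basis $(e_x)$, the numbers $q_x=\langle e_x|\alpha_w|e_x\rangle$ do not depend on $w$.

Thus $A_{xx}=0$ when $q_x=0$. When $q_x>0$, the operator $\langle e_x|\rho_w|e_x\rangle/q_x$ is a normalized state for every $w$. It follows that
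$$A_{xx}/q_x+B=\sum_u\nu^0_u\Lambda'_u(\rho^x_u),\qquad B=\sum_u\nu^1_u\Lambda'_u(\rho'_u)$$
for some states $\rho_u^x,\rho_u'$, with weights that do not depend on $x$:
$$\nu^1_u=\frac1d\sum_w\nu_wM_1(1,u|w),\qquad \nu^0_u=\nu^1_u+\sum_w\nu_wM_1(0,u|w).$$
By (9) and the induction hypothesis,
$$S(A+I\otimes B)\ge S\Big(\sum_u\nu^0_uP'_u\Big)+(d-1)\,S\Big(\sum_u\nu^1_uP'_u\Big).$$
This is the right side of (16), split according to the value of $Z_1$. ∎

*Example.* Take Poisson arrivals, independent identically distributed service times, $p(w)=1-e^{-\kappa w}$, and a single waiting place, with the source pausing while that place is occupied. Realize the depolarizing events by independent exponential clocks. Let $w_k$ record whether qudit $k+1$ has already been hit when qudit $k$ leaves. By memorylessness this is a two-state process, so Theorem 3 gives the capacity of this queue for all parameters.

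**Proposition 10.** For every law of $\xi$, $S_{\min}(\Lambda)\ge\sum_kH(Z_k\mid\xi_{<k})$.

*Proof.* Let $p=\Pr(\xi_1=1)$, and let $\Lambda^i$ be the channel on sites $2,\dots,n$ conditioned on $\xi_1=i$. Apply (9) with
$$A=(1-p)(\mathrm{id}\otimes\Lambda^0)(\rho),\qquad B=(p/d)\,\Lambda^1(\operatorname{Tr}_1\rho),\qquad q_x=\operatorname{Tr}\langle e_x|\rho|e_x\rangle.$$
For states $\alpha,\beta$, concavity gives $S(a\alpha+b\beta)\ge\eta(a+b)+aS(\alpha)+bS(\beta)$. Hence
$$S(\Lambda(\rho))\ge H_d(p)+(1-p)S_{\min}(\Lambda^0)+p\,S_{\min}(\Lambda^1).$$
Induction on $n$ finishes the proof. ∎

## 6. Capacities

### Proof of Theorem 3

The process $Z$ is stationary and ergodic, with entropy rate $\bar H=H(Z_0\mid Z_{<0})=\mathbb E\,H_d(\pi)$.

*Achievability.* Fix $\epsilon>0$. By the Shannon–McMillan theorem there are sets $\mathcal T_n$ of size at most $e^{n(\bar H+\epsilon)}$ that contain $(Z_1,\dots,Z_n)$ with probability tending to one.

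Choose $M$ codewords independently and uniformly in $\mathbb Z_d^n$, and send them as basis states. Measure each output in that basis, obtaining $y$, and decode to the unique codeword $x$ with $y-x\in\mathcal T_n$. The expected error is at most $o(1)+M|\mathcal T_n|d^{-n}$. Hence $C\ge\log d-\bar H$.

*Converse.* For any code with $M$ messages and average error $\epsilon$, Fano's inequality and Holevo's bound give
$$(1-\epsilon)\log M\le\log2+n\log d-S_{\min}(\Lambda).\tag{17}$$
With Theorem 2, this proves (2) for three-state processes. With Proposition 10, it proves the second bound in (3).

In general, put $\pi^{(k)}=\Pr(\xi_0=1\mid Z_{-k+1},\dots,Z_{-1})$. By (15), stationarity, and the fact that conditioning reduces entropy,
$$\delta_k\le\mathbb E\,(h_d-\gamma)(\pi^{(k)})-H(\xi_0\mid Z_{\le0},\xi_{>0}).$$
The right side does not depend on $n$. By martingale convergence it tends, as $k\to\infty$, to
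$$\mathbb E\,(h_d-\gamma)(\pi)-H(\xi_0\mid Z_{\le0},\xi_{>0})=\delta.\tag{18}$$
Theorem 1 therefore gives $\liminf_nS_{\min}(\Lambda)/n\ge\bar H-\delta_+$. Together with (17), this proves the remaining claims. ∎

*Starting from an empty queue.* In [1] the queue starts empty. For a stable first-come-first-served queue, its waiting times agree with the stationary ones after an almost surely finite index $J$ [16]. So on sites $j+1,\dots,n$ the two outputs are within trace distance $\Pr(J>j)$, for every input.

By the Fannes and Araki–Lieb inequalities, the full output entropies then differ by at most $n\Pr(J>j)\log d+O(j)$. The converse therefore transfers. For achievability, skip the first $j$ sites. Letting $n\to\infty$ and then $j\to\infty$ shows that all our capacity statements also hold for the empty start.

### Proof of Theorem 4

Write $p_k=p(W_k)$. Conditioning additionally on all waiting times gives
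$$H(\xi_0\mid Z_{\le0},\xi_{>0})\ge\mathbb E\,h_d(p_0).$$
By (18) and the concavity of $h_d-\gamma$,
$$\delta\ \le\ \mathbb E\,(h_d-\gamma)(\pi)-\mathbb E\,h_d(p_0)\ \le\ h_d(\bar p)-\mathbb E\,h_d(p_0)-\gamma(\bar p).\tag{19}$$
So (4) implies (2).

For a nonnegative random variable $V$, let $\operatorname{Ent}V=\eta(\mathbb EV)-\mathbb E\,\eta(V)\ge0$. The definition of $h_d$ gives
$$h_d(\bar p)-\mathbb E\,h_d(p_0)\le\operatorname{Ent}(1-p_0)+\tfrac1d\operatorname{Ent}(p_0).\tag{20}$$
If $W_0=0$ almost surely, (4) is trivial. So assume $0<\bar p<1$.

**(a)** We have $\operatorname{Ent}(1-p_0)\le\eta(1-\bar p)\le\bar p$. Also $p_0/\kappa\le W_0$, and $p_0/\kappa\to W_0$ as $\kappa\to0$. Dominated convergence gives $\bar p\sim\kappa\,\mathbb EW_0$ and
$$\operatorname{Ent}(p_0)=\kappa\operatorname{Ent}(p_0/\kappa)=O(\kappa).$$
Thus the left side of (4) is $O(\kappa)$. By (8), the right side is at least a positive multiple of $\kappa\log(1/\kappa)$.

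**(b)** From $h(a,b)=b\log(1+a/b)+a\log(1+b/a)$ we get, as $d\to\infty$,
$$h_d(\bar p)\le\frac{\bar p}d\big(\log d+O(1)\big),\qquad h_d(p_0)\ge\frac{p_0}d\big(\log d-\kappa W_0\big).$$
So the left side of (4) is $O(1/d)$. By (8), the right side is at least $\frac{\bar p}{4d}(\log d-O(1))$.

**(c)** Here $W_0$ is exponential with rate $\mu-\lambda$. Put $\theta=(\mu-\lambda)/\kappa$. Then $p_0$ has the Beta$(1,\theta)$ law and $\bar p=1/(\theta+1)$. Direct integration gives
$$\operatorname{Ent}(1-p_0)=(1-\bar p)\big[-\log(1-\bar p)-\bar p\big]\le\bar p^2/2,$$
$$\operatorname{Ent}(p_0)=\bar p\big[\psi(2)-\psi(\theta+2)+\log(\theta+1)\big]\le\bar p\big[0.423-\log(1+\bar p/2)\big].$$
Here $\psi$ is the digamma function, and we used $\psi(2)<0.423$ and $\psi(x+1)\ge\log(x+\frac12)$.

If $\theta\ge15$, then $\bar p\le1/16$. The right side of (20) is then at most
$$\frac{\bar p}2\Big(0.423+\frac1{16}-\log\frac{33}{32}\Big)<0.228\,\bar p.$$
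By (8),
$$\gamma(\bar p)\ge\frac{\bar p}8\,g(8\theta/3)\ge\frac{\bar p}8\,g(40)>0.237\,\bar p.$$
So (4) holds.

**(d)** Scale time so that $\mu=1$. By (c) we may assume $\varepsilon\le\theta\le15$. We may also assume $\kappa\le1/30$, so that $\lambda\ge1/2$.

Consecutive waiting times differ by at most one service time plus one interarrival time. Hence $\mathbb E|p_0-p_{-j}|\le3\kappa j$.

Now $\pi$ is the best mean-square predictor of $p_0$ from $Z_{<0}$. Compare it with $\frac2\ell\sum_{j=1}^\ell Z_{-j}$. Given the waiting times, this estimator has mean $\frac1\ell\sum_{j=1}^\ell p_{-j}$ and variance at most $1/\ell$. Therefore
$$\mathbb E(\pi-p_0)^2\le\frac1\ell+3\kappa\ell,$$
which is $O(\sqrt\kappa)$ for $\ell=\lceil\kappa^{-1/2}\rceil$.

Since $h_d-\gamma$ is uniformly continuous, the first inequality in (19) gives $\delta\le-\mathbb E\,\gamma(p_0)+o(1)$ as $\kappa\to0$, uniformly in $\theta\in[\varepsilon,15]$. The quantity $\mathbb E\,\gamma(p_0)$ is a positive continuous function of $\theta$ alone. So $\delta<0$ throughout this interval once $\kappa$ is small.

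Finally, if $\theta<\varepsilon$, then (1) and $H_2(p)\ge p\log2$ give $C\le(1-\bar p)\log2\le\varepsilon\log2$. ∎

### Neither bound in (1) is tight for the M/M/1 queue

This holds for all $0<\lambda<\mu$ and $\kappa>0$, because $H_d$ is strictly concave.

For the lower bound, $\mathbb E[p_0\mid W_{-1}]$ is strictly increasing in $W_{-1}$, so $p_0$ and $p_{-1}$ have positive covariance. Thus $\pi$ is not constant, and (3) gives $C>\log d-H_d(\bar p)$.

For the upper bound, $W_0$ includes a service time independent of the past, so $p_0$ is not a function of $\xi_{<0}$. Then (3) gives $C<\log d-\mathbb E\,H_d(p_0)$. Timing information therefore strictly increases the capacity.

## 7. What remains open

Formula (2) is not proved here when $\delta>0$ and more than three hidden states are needed. In that range we have only the bounds (3).

The correction term in Proposition 9 cannot be removed for arbitrary partner channels. Consider two qubits. With probability $1/2$, do nothing. With probability $1/2$, replace the first qubit by $I/2$ and apply the channel $\rho\mapsto(2I-\rho)/3$ to the second.

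- Every pure product input has output spectrum $(\frac7{12},\frac16,\frac16,\frac1{12})$, with entropy greater than $1.11$.
- A Bell input has output spectrum $(\frac58,\frac18,\frac18,\frac18)$, with entropy less than $1.08$.

An unconditional proof of (2) must therefore use more about the noise on the other sites, as the proof of Theorem 2 does.
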